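\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\sc Proof.\space}\ignorespaces}
{\hfill$\Box$\par\smallskip}
\newenvironment{remark}{\noindent{\sc Remark:\space}\ignorespaces}
{\par\smallskip}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Cache Analysis of Non-uniform Distribution Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rahman and Raman gave an exact expression, with closed-form upper and
lower bounds, for the expected number of cache misses when a
distribution sort permutes independent non-uniform keys. We derive all
three, for in-place and out-of-place permutation, from one elementary
estimate for a single access. The lower bound needs neither negative
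association nor truncated series, and its $O(e^{-B})$ error term
disappears. The original formulae leave out one access between
successive uses of a block. We prove them under that convention, and
the same argument gives the formulae that count every miss.
\end{abstract}

\section{Introduction}

A pass of distribution sorting splits $n$ keys into $k$ classes and
moves the keys of each class to adjacent locations. A large $k$ saves
passes, but it also makes many parts of memory compete for the cache.
To choose $k$ well, one needs to know how the number of misses depends
on $k$ and on the distribution of the keys.

Direct-mapped caches under independent references were studied by
Rao~\cite{Rao}, and Ladner, Fix and LaMarca~\cite{LFL} analysed the
count phase of distribution sorting. Mehlhorn and Sanders~\cite{MS} and
Sen, Chatterjee and Dumir~\cite{SCD} analysed the scanning of several
sequences with random starting addresses. The permute phase combines
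both kinds of access. Its analysis for non-uniform keys is due to Rahman
and Raman~\cite{RR}, extending their work in~\cite{RR00}. Their main
result consists of an exact expression, an upper bound and a lower bound
(Theorems~1--3 of~\cite{RR}), with out-of-place versions (Theorems~4
and~5). We know of no later proof. Their argument sums series over the
time between two uses of a block. For the lower bound it invokes
negative association, truncates the series, and estimates eight sums
separately.

We give a shorter proof, built on two steps. First, we attach to each
access a weight $W$, determined by the keys, such that its probability
of escaping conflict lies between $1-W$ and $e^{-W}$. This holds
\emph{before} we average over the keys, so no correlation inequality or
truncation is needed. Second, we extend the sequence of keys into the
past. All rounds then look alike, which gives the exact expression, and
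the moments of $W$ are found by asking which of several classes was seen
most recently.

The model, the product form of the hit probability, the union bound and
the use of a quadratic Taylor bound come from~\cite{RR}, where the
function $f$ below is credited to~\cite{MS} and to Sen and Chatterjee
(see~\cite{SCD}). Looking back for the most recent request is the
standard way to analyse move-to-front lists~\cite{McCabe,BK}. We assume
no result from these papers.

If every miss is counted, the statements in~\cite{RR} need small
corrections. The exact expression and the upper bound overlook one
access, which is worth at most $2/C$ misses per key in a cache of $C$
blocks. An additive $k$ in the lower bound is wrong for small $n$.
Section~\ref{sec:compare} gives counterexamples. We carry a parameter
$\eps\in\{0,1\}$, so that one proof yields both the printed expression
and upper bound ($\eps=0$) and their corrected forms ($\eps=1$).

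\section{Cache preliminaries}

Memory is divided into aligned blocks of $B$ locations. The cache has
$C$ blocks and is direct-mapped: address $x$ belongs to cache block
$\lfloor x/B\rfloor\bmod C$. An access \emph{hits} if the previous
access to its cache block was to the same memory block, and otherwise it
\emph{misses}. The cache starts empty. Throughout,
\[
u=1/B,\qquad \theta=1-u .
\]

\section{Cache analysis}

\subsection{Processes}

We use the two processes by which~\cite{RR} models the permute phase.
Let $2\le k\le BC$, with $B$ dividing $k$, and let $p_1,\dots,p_k$ be
positive probabilities with sum~1. There are pointers $D_1,\dots,D_k$
and a count array of consecutive locations $c_1,\dots,c_k$.

In round $t$, Process ``in-place'' picks a class $x_t$, equal to $i$
with probability $p_i$ independently of all other picks. It accesses
$c_{x_t}$, then accesses the location under $D_{x_t}$ and advances that
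pointer by one. Process ``out-of-place'' does the same, but begins each
round by accessing and advancing a source pointer $D_0$. The assumptions
are:
\begin{itemize}
\item[(a)] modulo $BC$, the initial addresses of the pointers are
uniform, and independent of each other and of the picks;
\item[(b)] no memory block is used by two pointers, or by a pointer and
the count array;
\item[(c)] $c_1$ is the first location of a block.
\end{itemize}
(For $D_0$, assumption (a) is used in~\cite{RR} but not written down.)
Let $X$ be the expected number of misses in rounds $1,\dots,n$.

\subsection{Preliminaries}

The count array fills $k/B$ \emph{count blocks}, which lie in distinct
cache blocks. We identify a count block $J$ with its set of $B$ classes,
and write $J(i)$ for the one containing $i$. For a set $I$ of classes,
put $P_I=\sum_{i\in I}p_i$. Define
\[
f(0)=1,\qquad f(z)=\max\Bigl\{0,\,1-\frac{z+B-1}{BC}\Bigr\}\quad(z\ge1).
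\]
For a vector $\bar\mu=(\mu_1,\dots,\mu_k)$, let $g(\bar\mu)$ be $1/C$
times the number of count blocks containing a class $j$ with $\mu_j>0$.
Let $\bar e_i$ be the $i$th unit vector.

\paragraph{Gaps.}
Extend the independent picks $x_t$ to all $t\le0$. For a non-empty set
$I$ of classes, the \emph{$I$-gap} of round $t$ consists of the rounds
strictly between $t$ and the latest earlier round with a pick in $I$.
Write $m$ for its length and $\mu_j$ for the number of picks of $j$ in
it. The law of $(m,\bar\mu)$ depends on neither $t$ nor $x_t$. We write
$\E_I$ for expectation under this law, and $\E_i$ when $I=\{i\}$.
Explicitly, $\Pr[m=r]=P_I(1-P_I)^r$, and given $m$ the vector $\bar\mu$
is multinomial with $m$ trials and probabilities $p_j/(1-P_I)$,
$j\notin I$. So $\E_i$ and $\E_J$ abbreviate the series displayed in
Theorem~1 of~\cite{RR}.

\begin{proposition}\label{prop:gap}
We have $\E_I[m]=1/P_I-1$ and $\E_I[m^2]=(2/P_I-1)\E_I[m]$. If $I'$ is
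disjoint from $I$, then the $I$-gap avoids $I'$ with probability
$P_I/(P_I+P_{I'})$, and given that it does, its mean length is
$1/(P_I+P_{I'})-1$.
\end{proposition}
\begin{proof}
The first two formulae are the moments of a geometric variable. The
$I$-gap avoids $I'$ and has length $r$ with probability
$P_I(1-P_I-P_{I'})^r$. This is $P_I/(P_I+P_{I'})$ times a geometric law
with parameter $P_I+P_{I'}$.
\end{proof}

\paragraph{Windows.}
Call each pointer and each count block a \emph{stream}. The first access
of a stream misses. The \emph{window} of a later access consists of the
accesses strictly between it and its predecessor in the stream. By (b),
it hits if and only if it is in the same memory block as its predecessor
and nothing in its window maps to its cache block.

The window of an access by $D_i$, $i\ge1$, ends with an access to $c_i$.
The window of a count access begins with a pointer access. In both cases
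we call this the \emph{adjacent} access. With $\eps=1$ we keep it, and
$X$ counts all misses. With $\eps=0$ we delete it from the window before
applying the criterion above; this is the accounting of~\cite{RR}.

Suppose a window contains $z_j$ accesses by $D_j$, for each $j$. Put
$Z=\sum_jz_j$, and let $N$ be the number of non-zero $z_j$. For the
window of a pointer access let $G$ be the number of distinct count
blocks in it, and for that of a count access let $G=0$. Define
\[
H=\Bigl(1-\frac GC\Bigr)\prod_jf(z_j),\qquad W=\frac{uZ+\theta N+G}{C}.
\]
Both depend only on the picks.

\begin{proposition}\label{prop:hit}
Given the picks, an access that is not the first of its stream hits with
probability $\theta H$ if it is a pointer access, and $H$ if it is a
count access. Moreover,
\begin{equation}\label{eq:sandwich}
1-W\le H\le e^{-W}.
\end{equation}
\end{proposition}
\begin{proof}
By (a), the address of a pointer access has a uniform offset in its
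block and, independently, a uniform cache block. So with probability
$\theta(1-G/C)$ it does not begin a block and avoids the $G$ count
blocks. A count access always shares the block of its predecessor, and
never conflicts with another count block.

Now fix the address. The other pointers still have independent uniform
starts. A run of $z\ge1$ consecutive addresses meets a given cache block
for exactly $\min\{BC,z+B-1\}$ of its $BC$ possible starts. So $D_j$
avoids our cache block with probability $f(z_j)$, and these
probabilities multiply.

Finally, $H$ is a product of factors $\max\{0,1-w\}$, where $w=G/C$, or
$w=(uz_j+\theta)/C$ with $z_j>0$. These numbers $w$ sum to $W$. The
union bound gives the left side of (\ref{eq:sandwich}), and
$\max\{0,1-w\}\le e^{-w}$ gives the right side.
\end{proof}

\subsection{Cache Analysis of In-place Permutation}

\subsubsection{Average case analysis}

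\begin{theorem}\label{thm:exact}
For Process ``in-place'',
$n(p_c+p_d)\le X\le n(p_c+p_d)+k(1+1/B)$, where
\begin{align*}
p_c&=\sum_JP_J\Bigl(1-\Bigl(1-\frac{\eps}{C}\Bigr)
      \E_J\Bigl[\prod_{j=1}^kf(\mu_j)\Bigr]\Bigr),\\
p_d&=\frac1B+\frac{B-1}{B}\sum_{i=1}^kp_i\Bigl(1-
      \E_i\Bigl[\bigl(1-g(\bar\mu+\eps\bar e_i)\bigr)
      \prod_{j=1}^kf(\mu_j)\Bigr]\Bigr).
\end{align*}
\end{theorem}
\begin{proof}
With the picks extended into the past, every access has a window. Charge
$1-H$ to each count access and $1-\theta H=u+\theta(1-H)$ to each
pointer access.

The window of an access by $D_i$ consists of the $\{i\}$-gap and, if
$\eps=1$, an access to $c_i$. The window of an access to count block $J$
consists of the $J$-gap and, if $\eps=1$, one access by a pointer that
does not occur in that gap; this contributes the factor $f(1)=1-1/C$.
Hence the expected charges in every round are $p_d$ and $p_c$.

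By Proposition~\ref{prop:hit}, each charge in rounds $1,\dots,n$ equals
the conditional miss probability, except at the first access of a
stream. There are at most $k+k/B$ exceptions. For each of them the miss
probability is 1 and the charge lies in $[0,1]$.
\end{proof}

Below, $\E$ without a subscript averages over the current pick as well
as the gap. Thus $p_c=\E[1-H]$ for the count access of a round, and
$p_d=u+\theta\,\E[1-H]$ for its pointer access.

\subsubsection{Upper bound}

Let
\[
S=\sum_{i,j}\frac{p_ip_j}{p_i+p_j},\qquad
R=\sum_{i,J}\frac{p_iP_J}{p_i+P_J},\qquad
\sigma=\sum_i\frac{p_i^2}{p_i+P_{J(i)}}\le\frac12 .
\]

\begin{theorem}\label{thm:upper}
The rates in Theorem~\ref{thm:exact} satisfy
\[
p_d\le u+\frac{\theta}{C}\Bigl(u(k-1)+\theta\bigl(S-\tfrac12\bigr)
        +R+\eps\sigma\Bigr),\qquad
p_c\le\frac{u^2k+\theta(R+\eps\sigma)}{C}.
\]
\end{theorem}
\begin{proof}
We use $1-H\le W$ and read off the means from
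Proposition~\ref{prop:gap}. Note that the terms of $R$ with $i\notin J$
sum to $R-1+\sigma$.

For a pointer access, $\E[Z]=\sum_ip_i(1/p_i-1)=k-1$ and
$\E[N]=S-\frac12$. The count blocks other than $J(i)$ contribute
$R-1+\sigma$ to $\E[G]$. The block $J(i)$ is always in the window if
$\eps=1$. If $\eps=0$, it is there with probability
$1-p_i/P_{J(i)}\le P_{J(i)}/(p_i+P_{J(i)})$. So
$\E[G]\le R+\eps\sigma$.

For a count access, $\E[Z]=k/B-1+\eps\le uk$ and
$\E[N]=R-1+\sigma+\eps\le R+\eps\sigma$.
\end{proof}

For $\eps=0$ this implies the bounds in Theorem~2 of~\cite{RR}, which
read $p_d\le u+(uk+\theta R+\theta^2S)/C$ and
$p_c\le(u^2k+\theta R)/C$.

\subsubsection{Lower bound}

With all indices running over $1,\dots,k$, let
\begin{gather*}
A=\sum_{i,j}\frac{p_i^2}{p_i+p_j},\qquad
Q=\sum_{i,j}\frac{p_i^2(1-p_i-p_j)}{(p_i+p_j)^2},\\
T=\sum_{i,j,l}\frac{p_i^2}{p_i+p_j+p_l-p_jp_l}.
\end{gather*}
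Theorem~3 of~\cite{RR} bounds the miss rate of pointer accesses below by
$L-O(e^{-B})$, where
\begin{align*}
L={}&\frac1B+\frac{k(2C-k)}{2C^2}+\frac{k(k-3C)}{2BC^2}-\frac1{2BC}
      -\frac{k}{2B^2C}\\
&+\frac{B(k-C)+2C-3k}{BC^2}\,A
 +\frac{(B-1)^2}{B^3C^2}\Bigl(Q-\frac{B-1}{2}\,T\Bigr).
\end{align*}

\begin{theorem}\label{thm:lower}
Count all misses $(\eps=1)$, and suppose that $p_i\ge1/C$ for all $i$.
Then $p_d\ge L$ and $X\ge np_d+n/C$. In particular, $X\ge nL$ for all
$n$, and $X\ge np_d+k\ge nL+k$ for $n\ge kC$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:exact} gives $p_c\ge1/C$, so we need only show that
$p_d\ge L$. Consider an access by $D_i$, and let $U$ be the number of
classes $j\ne i$ absent from its gap. Put
\[
\alpha=k/C\le1,\qquad \kappa=\theta\alpha,\qquad y=um/C,\qquad
v=\theta U/C .
\]
Since $Z=m$, $N=k-1-U$ and $G\ge1$, we have $W\ge V:=y+\kappa-v\ge0$.
By (\ref{eq:sandwich}),
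\begin{equation}\label{eq:quad}
1-H\ge V-\frac{V^2}{2}
=\Bigl(y-\frac{y^2}{2}\Bigr)-y(\kappa-v)+\kappa-\frac{\kappa^2}{2}
 -(1-\kappa)v-\frac{v^2}{2}.
\end{equation}
Proposition~\ref{prop:gap} gives
\begin{gather*}
\E[m]=k-1,\qquad \E[m^2]\le2C\,\E[m],\qquad \E[U]=A-\tfrac12\le A,\\
\E[mU]=Q-\tfrac{k-2}{4}\ge Q-k,\qquad \E[U^2]\le T.
\end{gather*}
The corrections $\frac12$ and $\frac{k-2}4$ are the terms with $j=i$.
For the last inequality, fix $i$ and expand $U^2$ over ordered pairs of
classes other than $i$. Distinct classes $j,l$ are both absent with
probability $p_i/(p_i+p_j+p_l)$, and this is covered by the term
$(i,j,l)$ of $T$. A single class $j$ is absent with probability
$p_i/(p_i+p_j)\le2p_i/(2p_i+p_j)$, and this is covered by the terms
$(i,i,j)$ and $(i,j,i)$.

If $B\ge2$, then $\E[y-y^2/2]\ge(1-u)\E[y]\ge\E[y]/2$. Averaging
(\ref{eq:quad}) therefore gives $p_d\ge u+\theta\Lambda$, where $a=A/C$
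and
\[
\Lambda=\frac u2\Bigl(\alpha-\frac1C\Bigr)
+\theta u\Bigl(\frac{Q}{C^2}-\alpha^2\Bigr)
+\kappa-\frac{\kappa^2}{2}-(1-\kappa)\theta a-\frac{\theta^2T}{2C^2}.
\]
If $B=1$, then $p_d\ge u+\theta\Lambda$ holds because $\theta=0$. In the
same notation,
\begin{align*}
L={}&u+\Bigl(1-\frac{3u+u^2}{2}\Bigr)\alpha-\frac{\theta\alpha^2}{2}
 -\frac{u}{2C}+\bigl((1-3u)\alpha-1+2u\bigr)a\\
&+\frac{\theta^2uQ}{C^2}-\frac{\theta^3T}{2C^2}.
\end{align*}
Subtracting, we get
\[
u+\theta\Lambda-L
=u^2\Bigl(\alpha-a+\frac1{2C}+\frac{\theta\alpha^2}{2}
          +(3-u)a\alpha\Bigr),
\]
which is non-negative since $A\le k$.
\end{proof}

\subsubsection{Upper and lower bounds for uniformly random data}

\begin{corollary}\label{cor:uniform}
Count all misses, let $p_1=\dots=p_k=1/k$, and put $\alpha=k/C$. Then
\[
\frac1B+\frac{B-1}{B}\Bigl(1-\frac{1-e^{-\alpha}}{\alpha}\Bigr)
\le p_c+p_d\le\frac1B+\frac{k(B+5)}{2BC}+\frac{k}{B^2C}.
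\]
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:upper} we have $S=k/2$ and $R+\sigma=(k+1)/(B+1)$,
so $\theta(R+\sigma)\le uk$. Hence
$p_c+p_d\le u+\alpha(3u+\theta/2+u^2)$, which is the upper bound.

For a pointer access, $N+1$ is the rank of the current pick when the
classes are ordered by recency, so it is uniform on $\{1,\dots,k\}$.
Also $W\ge(N+1)/C$. Thus
$\E[H]\le k^{-1}\sum_{r=1}^ke^{-r/C}\le(1-e^{-\alpha})/\alpha$.
\end{proof}

\subsection{Cache Analysis of Out-of-place Permutation}

\begin{theorem}\label{thm:out}
For Process ``out-of-place'',
\[
n(p_c+p_d+p_s)\le X\le n(p_c+p_d+p_s)+k(1+1/B)+1 .
\]
Here $p_s=u+\theta\bigl(1-(1-1/C)^2\bigr)$, and $p_c,p_d$ are as in
Theorem~\ref{thm:exact} with a further factor $f(m+1)$ inside each
expectation. The bounds of Theorem~\ref{thm:upper} hold after adding
$\theta(uk+\theta)/C$ for $p_d$ and $(u^2k+\theta)/C$ for $p_c$.
Theorem~\ref{thm:lower} holds unchanged.
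\end{theorem}
\begin{proof}
There is one more stream, $D_0$. Each of its windows holds one count
access and one pointer access, so $H=(1-1/C)^2$ and its charge is $p_s$.
Every other window gains $m+1$ accesses by $D_0$. This multiplies $H$ by
$f(m+1)\le1$ and adds $(u(m+1)+\theta)/C$ to $W$. The mean of $m+1$ is
$k$ for a pointer access and $uk$ for a count access. The preceding
proofs now apply.
\end{proof}

For $\eps=0$ this contains Theorems~4 and~5 of~\cite{RR}.

\subsection{Correspondence with the original statements}
\label{sec:compare}

The proofs are complete. We now show that each departure from the
wording of~\cite{RR} is necessary.

\paragraph{The exact expression.}
Passing from $\eps=0$ to $\eps=1$ raises each of $p_c$ and $p_d$ by at
most $1/C$, and the increase cannot be ignored. For the in-place process
with $k=B$, the printed formula gives $p_c=0$. Yet the pointer access of
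each round evicts the only count block with probability $1/C$. So if
every miss is counted, the upper inequality in Theorem~1 of~\cite{RR}
fails for large $n$.

\paragraph{The upper bound.}
For $\eps=1$, our bound on the total miss rate exceeds the printed one
by $\Delta/C$, where
\[
\Delta=\theta\Bigl(2\sigma-\frac{1+u}{2}\Bigr)-u^2k
\]
for the in-place process; for the out-of-place process, omit the last
term. Always $\Delta<1/2$. We have $\Delta\le0$ for uniform keys,
whenever $\sigma\le1/4$, and in-place whenever $k\ge(B-1)^2/2$. In these
cases the printed bound holds for all misses.

It does not hold in general. For $\eps=1$ the proof of
Theorem~\ref{thm:upper} evaluates $\E[W]$ exactly. Since
$W-W^2/2\le1-H\le W$, our bounds are equalities up to $O(C^{-2})$ when
$B$, $k$ and the $p_i$ are fixed. Take $B=k=4$ and $p_1=0.99$. Then
$\sigma>0.49$ and $\Delta>0$, so the printed bound fails if $C$, and
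then $n$, are large enough.

\paragraph{The lower bound.}
Theorem~3 of~\cite{RR} claims at least $np_d+k$ misses, with no
condition on $n$. This fails for $n=1$ and $k\ge3$, as one round makes
two accesses. Theorem~\ref{thm:lower} gives $np_d$ for all $n$, and the
additive $k$ for $n\ge kC$.

\smallskip
\begin{remark}
Theorem~\ref{thm:lower} concerns the actual misses of the process, as
does the original statement. If $B\ge5$ and $k\ge3B$, then $p_d\ge L$
also holds for $\eps=0$, and even with no count array. Indeed, replacing
$G\ge1$ by $G\ge0$ costs at most $\theta/C$ in (\ref{eq:quad}), whereas
the proof discarded $(\frac12-u)\E[y]\ge(\frac12-u)(3-u)/C\ge\theta/C$.
\end{remark}

\section{Conclusions}

Given the keys, the chance that an access escapes conflict is a product
that lies between $1-W$ and $e^{-W}$. Averaging the product gives the
exact miss rate of the permute phase. The first moment of $W$ gives the
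upper bound, and a second moment gives the lower bound. We have not
revisited the application to MSB radix sort in~\cite{RR}, or the
question of how closely the two processes model real implementations.

\end{document}
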